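\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\la}{\lambda}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Out}{\mathrm{Out}}

\begin{document}

\title{Flag-transitive $2$-designs are point-primitive\\ for almost all $\lambda$}
\author{Claude}
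\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1961, Higman and McLaughlin proved that every flag-transitive automorphism group of a $2$-$(v,k,\la)$ design with $\la=1$ is point-primitive. The conclusion is known to fail for infinitely many $\la$. We prove that it holds for almost all $\la$: at most $X^{1/2+o(1)}$ triples $(v,k,\la)$ with $\la\leq X$ belong to a design with a flag-transitive, point-imprimitive group. The main step is to show that such a group has a primitive quotient whose characteristic, or alternating degree, is $O(\sqrt\la)$. The proof uses the classification of finite simple groups.
\end{abstract}

\section{Introduction}

A \emph{$2$-$(v,k,\la)$ design} $\DD$ consists of $v$ \emph{points} and a set of $k$-sets of points, the \emph{blocks}, such that any two points lie together in exactly $\la$ blocks. Blocks are not repeated, and we assume that $2<k<v$. We write $b$ for the number of blocks and $r$ for the number of blocks on a point. A group $G$ of permutations of the points that preserves the set of blocks is \emph{flag-transitive} if it is transitive on incident point-block pairs. It is \emph{point-imprimitive} if it preserves a \emph{nontrivial} partition of the points, that is, one with more than one and fewer than $v$ parts. Otherwise it is \emph{point-primitive}.

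Higman and McLaughlin \cite{HM} proved that flag-transitivity implies point-primitivity when $\la=1$. Much later work has asked for which other parameters this is true. Dembowski \cite[2.3.7]{Dem} proved it when $\gcd(r,\la)=1$. Davies \cite{Dav} observed that it fails for the hyperplane complements in binary projective spaces of odd dimension, where $\la$ is a power of $4$. He also showed that each value of $\la$ allows only finitely many exceptions. Devillers and Praeger \cite{DP} made this explicit, with the bound $k\leq 2\la^2(\la-1)$, and they determined the exceptions for $\la\leq4$ in \cite{DP,DP2}. Montinaro classified the symmetric exceptions with $k>\la(\la-3)/2$ in \cite{Mon1}. In \cite{Mon2} he showed that there are no exceptions when $\la$ is an odd prime that is not a Fermat prime.

To our knowledge, the values of $\la$ for which the Higman--McLaughlin theorem has been established form a set of density zero. We show that it holds on a set of density one. In other words, the finite set of exceptions in the theorem of Davies is almost always empty.

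\begin{theorem}\label{main}
As $X\to\infty$, there are at most $X^{1/2+o(1)}$ triples $(v,k,\la)$ with $\la\leq X$ such that some $2$-$(v,k,\la)$ design has a flag-transitive, point-imprimitive group of automorphisms. In particular, for all but $X^{1/2+o(1)}$ of the integers $\la\leq X$, every flag-transitive group of automorphisms of every $2$-$(v,k,\la)$ design is point-primitive.
\end{theorem}

Theorem~\ref{main} rests on a bound for the groups involved. The socle of a finite primitive group $D$ is a power of a simple group $T$. Put $q(D)=p$ if $T$ is cyclic of order $p$ or of Lie type in characteristic $p$, put $q(D)=n$ if $T=\Alt(n)$, and put $q(D)=1$ otherwise. For the finitely many $T$ with several descriptions, take the least value. Note that $q(D)$ is at most the degree of $D$. We call a nontrivial $G$-invariant partition $\CC$ \emph{maximal} if the group $G^\CC$ induced on its parts is primitive.

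\begin{theorem}\label{top}
There is an absolute constant $\kappa$ such that every flag-transitive, point-imprimitive group $G$ of automorphisms of a $2$-$(v,k,\la)$ design has a maximal partition $\CC$ with $q(G^\CC)\leq\kappa\sqrt\la$.
\end{theorem}

\begin{remark}
(a) The numerical conditions of \cite{DP} exclude no value $\la\geq2$, since they are satisfied by $(v,k)=(\la^2(\la+2),\la(\la+1))$ with $\la+2$ parts of size $\la^2$.

(b) It is essential that blocks are not repeated. Repeating the blocks of a point-imprimitive $2$-$(16,6,2)$ design would give every even $\la$.

(c) The results are asymptotic. We do not compute $\kappa$, and we do not settle any individual value of $\la$.
\end{remark}

The projective examples give about $\log_4X$ exceptional values $\la\leq X$, and we have no reason to think that the exponent $1/2$ is best possible.

\begin{question}
Can the bound in Theorem~\ref{main} be replaced by $X^{o(1)}$?
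\end{question}

Our proof shows that this would follow from a bound $\la^{o(1)}$ in Theorem~\ref{top}.

Section~\ref{prelim} collects facts about designs and simple groups. The most useful of these is that a block meets more than half of the parts of an invariant partition. In Section~\ref{orbits} we use a theorem of Nori to show that the length of so large an orbit is a polynomial in the characteristic. Section~\ref{grids} gives a criterion for a second invariant partition to exist. These tools are combined in Section~\ref{sec:top} to prove Theorem~\ref{top}. In Section~\ref{sec:main} we count indices of subgroups and deduce Theorem~\ref{main}. That count has a precedent in the theorem of Cameron, Neumann and Teague \cite{CNT} that, for almost all $n$, the only primitive groups of degree $n$ are $\Alt(n)$ and $\Sym(n)$.

\section{Preliminary results on designs and groups}\label{prelim}

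The following notation is used throughout. The group $G$ is flag-transitive on the design $\DD$ and preserves a nontrivial partition $\CC$ with $d$ parts of size $c$. For $\Delta\in\CC$, put $D=G^\CC$ and $L=G_\Delta^\Delta$, and let $K$ be the kernel of $G$ on $\CC$. We have $r(k-1)=\la(v-1)$, $bk=vr$ and $b\geq v$. Put
\[
\rho=\frac r\la=\frac{v-1}{k-1}>1,
\]
and let $R\geq2$ be the numerator of $\rho$ in lowest terms. Since $k>v/\rho$,
\begin{equation}\label{eq:lower}
\la=\frac{bk}{v\rho}>\frac b{\rho^2}\geq\frac v{\rho^2}.
\end{equation}

\begin{lemma}[{\cite[Theorem 1 and Lemma 5]{DP}}]\label{dp}
The non-empty intersections of blocks with parts have a constant size $\ell\geq2$, and $x=k-1-d(\ell-1)$ is a positive integer. Moreover
\begin{enumerate}[\rm(i)]
\item $\rho=(c-1)/(\ell-1)=(d-1)/x$ and $k=xc+\ell$;
\item $x(\ell-1)<\la$, and $k$ divides $\la\ell(x+1)(x+\ell)$;
\item $k\leq2\la^3$ and $v\leq4\la^6$.
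\end{enumerate}
\end{lemma}

For a block $B$, let $M=M(B)$ be the set of parts that meet $B$. Put $m=|M|=k/\ell$ and $e=d-m$. The stabiliser $G_B$ is transitive on $M$, so the setwise stabiliser $D_M$ is transitive on $M$ and has index at most $b$ in $D$.

\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}[\rm(i)]
\item $\ell e=d-1-x$, \ $\ell m=(\ell-1)d+x+1$, \ and \ $xc=\ell(m-1)$.
\item $d/2<m<d$, \ $m>2$, \ $\ell<\min(c,d)$, \ and \ $c<d^2$.
\item $R$ divides $c-1$ and $d-1$, and $x$ divides $(d-1)(m-1)$.
\item $d<2\la^3$ and $bk\leq8\la^{10}$.
\item If $\alpha\in B$, and $O$ is a $G_\alpha$-invariant set of points not containing $\alpha$, then $|B\cap O|=|O|/\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) restates the definition of $x$ and the equation $k=xc+\ell$. As $\rho>1$, we have $\ell<c$ and $x<d-1$, and now (ii) follows from (i). The first claim in (iii) follows from Lemma~\ref{dp}(i). For the second, $(d-1)(m-1)\equiv e\ell(m-1)=exc\pmod x$. Part (iv) follows from $\rho<d<k$ and $bk=v\la\rho$. Finally, $G_\alpha$ is transitive on the $r$ blocks containing $\alpha$, so counting their incidences with $O$ gives $r|B\cap O|=\la|O|$.
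\end{proof}

We use the two designs derived from $\DD$ by Camina and Zieschang \cite[Propositions 2.1 and 2.3]{CZ}. The distinct sets $M(B)$ form the \emph{quotient design} on $\CC$, and the distinct non-empty sets $B\cap\Delta$ form the \emph{induced design} on $\Delta$, whose block size may be $2$. These are $2$-designs, because any two parts are met by $\la c^2/\ell^2$ blocks, any two points of $\Delta$ lie in $\la$ blocks, and in each case all the sets arise equally often. The groups $D$ and $L$ are flag-transitive on them. Since $m>d/2$,
\begin{equation}\label{eq:quot}
\text{the value of $\rho$ for a quotient design is }(d-1)/(m-1)\leq2.
\end{equation}

Two nontrivial $G$-invariant partitions $\CC,\CC'$ form a \emph{grid} if each part of one meets each part of the other in exactly one point. We mark the parameters of $\CC'$ with primes.

\begin{lemma}\label{gridnum}
If $\CC,\CC'$ form a grid, then $\ell'=x+1$ and $(\rho-1)^2/4\leq ee'<(\rho-1)^2$. In particular $\rho>2$.
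\end{lemma}

\begin{proof}
Here $(c',d')=(d,c)$, so Lemma~\ref{dp}(i) gives $\ell'=x+1$ and $x'=\ell-1$. Multiplying the equations $\ell e=(\rho-1)x$ and $\ell'e'=(\rho-1)x'$ gives $ee'=(\rho-1)^2\frac{x}{x+1}\cdot\frac{\ell-1}{\ell}$.
\end{proof}

We use the O'Nan--Scott theorem \cite[Chapter 4]{DM} and the following two facts. The first is read off from the minimal degrees \cite[Table 4]{GMPS} and the orders of the simple groups and their outer automorphism groups \cite[Section 5.1]{KL}. The second is contained in \cite[Theorem 5.2A]{DM}.

\begin{enumerate}[(F1)]
\item Let $T$ be a nonabelian simple group with a proper subgroup of index $n$. Then $|\Out(T)|=O(\log n)$. If $T$ is of Lie type, of rank $a$ over $\F_s$, then $s^a\leq n^{O(1)}$.
\item If $n$ is large and $i\leq n/3$, then a subgroup of $\Alt(n)$ of index less than $\binom ni$ has an orbit $\Omega$ of length greater than $n-i$, and contains $\Alt(\Omega)$.
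\end{enumerate}

By (F2), for large $n$ a faithful primitive action of $\Alt(n)$ or $\Sym(n)$ of degree less than $\binom n{\lfloor n/3\rfloor}$ is an action on subsets of some fixed size.

\section{Large orbits in large characteristic}\label{orbits}

In Sections~\ref{orbits}--\ref{sec:top} we work with infinite sequences of groups or designs and suppress the index. The word ``bounded'' and the symbols $O$, $o$, $\gg$, $\asymp$ refer to the sequence, and we discard finitely many terms without comment. A rational function over $\Q$ with integer values at infinitely many integers is a polynomial. Hence if $f,g\in\Q[z]$ and $f(p)$ divides $g(p)$ for infinitely many $p$, then $f$ divides $g$ in $\Q[z]$.

\begin{proposition}\label{poly}
Consider a sequence of primitive groups $D$ of degree $d\leq p^{O(1)}$, where $p\to\infty$ is prime and the socle of $D$ is a $p$-group or a product of simple groups of Lie type in characteristic $p$. Suppose that $H\leq D$ has an orbit of length $m>d/2$. Then, on a subsequence, $d$ and $m$ are the values at $p$ of fixed polynomials in $\Q[z]$ whose nonzero complex roots are roots of unity.
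\end{proposition}

\begin{proof}
If $D$ is affine, replace it by the full affine group $\AGL_a(p)\leq\GL_{a+1}(p)$, where $a$ is bounded. Otherwise the socle is $T^j$, and $j$, the rank of $T$ and the degree of its field over $\F_p$ are bounded, by (F1) and the O'Nan--Scott theorem. Thus $|D:T^j|$ is bounded. Using the adjoint representation of $T$ and inducing to $D$, we obtain a faithful representation of bounded degree over $\F_p$. So in both cases we may assume that $D\leq\GL_n(p)$ with $n$ fixed.

Call a closed subgroup $\mathbf H\leq\GL_n(\overline{\F}_p)$ \emph{tame} if it is defined over $\F_p$ and is cut out by polynomials of bounded degree, in any number. Intersections and normalisers of tame groups are tame, and so are centralisers of subsets of $\GL_n(p)$. By B\'ezout's theorem, a tame group has boundedly many components. By the order formula for connected groups \cite[Section 2.9]{Car}, $|\mathbf H^\circ(\F_p)|$ is the value at $p$ of a product of cyclotomic polynomials and a power of $z$, of total degree $\dim\mathbf H$.

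Call $\Gamma\leq\GL_n(p)$ \emph{algebraic} if, for some tame $\mathbf H$, the group $\Gamma\cap\mathbf H(\F_p)$ has bounded index in both $\Gamma$ and $\mathbf H(\F_p)$. The intersection of two algebraic subgroups is algebraic. On a subsequence, the order of an algebraic subgroup is given by a polynomial of the required kind.

For any $\Gamma\leq\GL_n(p)$, let $\Gamma^+$ be generated by the elements $g\in\Gamma$ of order $p$, and let $\widetilde\Gamma$ be generated by the corresponding one-parameter groups $t\mapsto\exp(t\log g)$. Nori's theorem (\cite[Theorem B and Remark 3.6]{Nori}, see also \cite[Section 2]{Bre}) shows that, for large $p$, the group $\widetilde\Gamma$ is tame, and $\Gamma^+=\widetilde\Gamma(\F_p)^+$ has bounded index in $\widetilde\Gamma(\F_p)$. So $\Gamma^+$ is algebraic. Its normaliser in $\GL_n(p)$ equals that of $\widetilde\Gamma$, and is algebraic too. In particular $D$ is algebraic, as $T^j=(T^j)^+$ in the non-affine case. By the Frattini argument and the Schur--Zassenhaus theorem, $\Gamma=\Gamma^+J$ for some $p'$-subgroup $J$. By Jordan's theorem, $J$ has an abelian normal subgroup $F$ of bounded index.

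We claim that a point stabiliser $\Gamma=D_\omega$ is algebraic. This is clear in the affine case. In general $\Gamma$ is maximal and core-free, so it is the normaliser in $D$ of each of its nontrivial normal subgroups. If $\Gamma^+\ne1$, then $\Gamma=N_D(\Gamma^+)$. If $\Gamma^+=1\neq F$, then $F\leq C_D(F)\leq N_D(F)=\Gamma$, so $C_D(F)$ has bounded index in $\Gamma$. If $\Gamma^+=F=1$, then $|\Gamma|$ is bounded. The claim follows in each case.

Now take $\Gamma=H$, with $F$ as above, and let $\omega$ lie in the given orbit. The group
\[
\{g\in N_{\GL_n}(\widetilde H): [g,f]\in\widetilde H\text{ for all }f\in F\}
\]
is tame, so its intersection $E$ with $D$ is algebraic. The subgroup $H_1=(D\cap\widetilde H)F$ is normal in $E$. Both $H$ and $H_1$ contain $H^+F$ with bounded index, so $|\omega^{H_1}|/m$ is a ratio of bounded positive integers. The orbit $\omega^E$ is a union of $H_1$-orbits of equal length, and there are boundedly many of them since $d<2m$. So, on a subsequence, $m$ is a fixed rational multiple of $|\omega^E|=|E|/|E\cap D_\omega|$. Also $d=|D|/|D_\omega|$. Thus $m$ and $d$ are given by rational functions whose zeros and poles are $0$ or roots of unity. These functions take integer values, so they are polynomials.
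\end{proof}

\section{Finding an invariant grid}\label{grids}

We show that, if there are only polynomially many blocks, the socle of $D$ often lifts to a normal subgroup of $G$. We need two elementary lemmas.

\begin{lemma}\label{frob}
Let $p\neq s$ be primes. If $\GL_n(s)$ has a section that is a Frobenius group $C_p\rtimes C_u$, then $n\geq u$.
\end{lemma}

\begin{proof}
Suppose that $n<u$, so $n<p$. Let $H\leq\GL_n(s)$ map onto $C_p\rtimes C_u$, and let $P$ be a Sylow $p$-subgroup of $H$. The irreducible representations of $P$ over $\overline{\F}_s$ have $p$-power degree, so $P$ is diagonalisable. Its character group is therefore generated by at most $n$ weights, which are permuted by $N_H(P)$. By the Frattini argument, some $h\in N_H(P)$ acts on the quotient $C_p$ of $P$ with order $u$. So $P$ has a character $\chi$ of order $p$ with $\chi^h=\chi^a$, where $a$ has order $u$ modulo $p$. If $n_1,n_2,\dots$ are the cycle lengths of $h$ on the weights, then $\prod(h^{n_i}-1)$ annihilates the character group. Hence $p$ divides $\prod(a^{n_i}-1)$, and $u$ divides some $n_i\leq n$, a contradiction.
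\end{proof}

\begin{lemma}\label{factors}
If a direct product of nonabelian simple groups acts transitively on $n$ points, then at most $2\log_2n$ of the factors act nontrivially.
\end{lemma}

\begin{proof}
Take a minimal set of factors with transitive product. Adjoining these one at a time at least doubles the orbit length at each step, so there are at most $\log_2n$ of them. The remaining factors centralise a transitive group, so together they induce a semiregular group, of order at most $n$.
\end{proof}

The random choice in the next proof is in the spirit of Babai's bound for base sizes \cite{Bab}.

\begin{proposition}\label{lift}
Consider a sequence of triples $(\DD,G,\CC)$ with $d\to\infty$ and $b\leq d^{O(1)}$, such that $D$ and $L$ are primitive and $K\neq1$. Suppose that there is a prime $p\geq d^{1/3}$, not dividing $c$, such that $D$ has a Frobenius section $C_p\rtimes C_{(p-1)/2}$ and the socle $S$ of $D$ is $C_p$ or a nonabelian simple group. Then $G$ has a normal subgroup $A$ with $A^\CC=S$, which is $C_p$ or a quasisimple cover of $S$ respectively, and one of the following holds:
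\begin{enumerate}[\rm(i)]
\item $A_\Delta^\Delta$ is regular on $\Delta$;
\item $A\cong S$, and the partition into $A$-orbits forms a grid with $\CC$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N\trianglelefteq G$ consist of the elements of $K$ that induce an element of the socle of $G_\Delta^\Delta$ on every part $\Delta$. A minimal normal subgroup of $G$ inside $K$ induces a characteristically simple normal subgroup of $L$, and so lies in $N$. Thus $N\neq1$, and $N$ is transitive on each part. Put $Z=C_G(N)$. Then $Z_\Delta^\Delta$ is a semiregular normal subgroup of $L$, so it is trivial or a regular minimal normal subgroup. It follows that $Z\cap K\leq N$, and so $Z\cap K$ is central in $Z$.

We claim that $Z\not\leq K$. Suppose otherwise, so that $D$ is a quotient of $G/NZ$.

\medskip\noindent\emph{Case 1: $L$ is affine.}
Here $c$ is a power of a prime $s\neq p$, and $N$ is an elementary abelian $s$-group. Let $V$ be its dual space, and let $V_\Delta\leq V$ be the annihilator of the kernel of $N$ on $\Delta$. Then $V=\sum_\Delta V_\Delta$, and $V_\Delta$ is an irreducible $G_\Delta$-module of order $c$. For a block $B$ and $\Delta\in M(B)$, let $U_{B,\Delta}$ be the annihilator of $N_B$ in $V_\Delta$. It is nonzero, because $N_B$ is intransitive on $\Delta$. Put $W_B=\sum_{\Delta\in M(B)}U_{B,\Delta}$. This space annihilates $N_B$, so $|W_B|\leq|N:N_B|\leq b$.

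Put $w=\log_2b$, and let $\Pi$ be a hyperplane of $W_B$. Some family of at most $w$ of the spaces $U_{B,\Delta}$ spans $W_B$, and every $G_B$-translate of this family has a member not contained in $\Pi$. Averaging over $G_B$, which is transitive on $M(B)$, we find that $U_{B,\Delta}\not\leq\Pi$ for at least $m/w>d/(2w)$ parts $\Delta\in M(B)$.

Choose $t=\lceil5w^2\rceil$ parts $\Delta_1,\dots,\Delta_t$ independently and uniformly at random. There are at most $b^2$ pairs $(B,\Pi)$, and $b^2(1-1/(2w))^t<1$. So there is a choice for which, for every $B$, the spaces $U_{B,\Delta_i}$ with $\Delta_i\in M(B)$ span $W_B$. Then $V_0=\sum_iV_{\Delta_i}$ contains every $U_{B,\Delta}$. By irreducibility $V_\Delta=\sum_BU_{B,\Delta}$ for each $\Delta$, so $V_0=V$. Hence $\dim N\leq t\log_2c=O((\log d)^3)$. But $G/Z$ embeds in $\GL(N)$, so $\dim N\geq(p-1)/2$ by Lemma~\ref{frob}. This is a contradiction.

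\medskip\noindent\emph{Case 2: $L$ is not affine.}
Now $N$ is a subdirect product of copies of a nonabelian simple group $T$, so $N\cong T^f$ for some $f$. Fix a block $B$. Lemma~\ref{factors}, applied to the orbit $B^N$, shows that at most $2\log_2b$ factors of $N$ are not contained in $G_B$.

The product of the factors in any one $G$-orbit is normal in $G$, and so is transitive on every part. Hence, for each $\Delta\in M(B)$, some factor in this orbit acts nontrivially on $\Delta$ and is not contained in $G_B$. Conjugate factors act nontrivially on equally many parts, so every factor does so on at least $m/(2\log_2b)>d/(4\log_2b)$ parts. On the other hand, at most $2\log_2c$ factors act nontrivially on a given part. Therefore $f\leq8\log_2b\log_2c$. The group $G/NZ$ embeds in $\Out(T)\wr\Sym(f)$, so by (F1) every prime dividing its order is $O((\log d)^2)$. This is a contradiction, as $p$ divides $|D|$.

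\medskip
This proves the claim, and so $S\leq Z^\CC$. The preimage $\widehat S$ of $S$ in $Z$ is a central extension of $S$ by $Z\cap K=Z(N)$, whose order is coprime to $p$. Let $A$ be the Sylow $p$-subgroup of $\widehat S$ if $S=C_p$, and the derived subgroup of $\widehat S$ otherwise. Then $A\trianglelefteq G$ has the stated structure, and $A_\Delta^\Delta$ is a semiregular normal subgroup of $L$. If it is nontrivial, then (i) holds. If it is trivial, then $A\cap K=1$ and each $A$-orbit meets each part exactly once, so (ii) holds.
\end{proof}

\section{Proof of Theorem~\ref{top}}\label{sec:top}

We first reduce to five possibilities for the group induced on the parts.

\begin{proposition}\label{five}
Consider a sequence of triples $(\DD,G,\CC)$ with $\CC$ maximal and $\la=o(q(D)^2)$. On a subsequence, one of the following holds, where $p$ is prime:
\begin{enumerate}[\rm(a)]
\item $D=\Alt(d)$ or $\Sym(d)$, and $e$ is bounded;
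\item $D=\AGL_1(p)$, $d=p$ and $e=1$;
\item $D$ has socle $\PSL_2(p)$, $d=p+1$, and $e$ is bounded;
\item $D$ has socle $\PSL_2(p^2)$, $d=p^2+1$, $x=1$ and $c=(p-1)(p^2-p-1)$;
\item $D$ has socle $\PSL_3(p)$, $d=p^2+p+1$, $x=2$ and $c=(p-1)(p^2-2)/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $q=q(D)$. Then $q\to\infty$, and $d<q^6$ and $b<q^{20}$ by Lemma~\ref{basic}(iv).

Suppose first that the socle of $D$ is $\Alt(n)^j$, where $n=q$. Since $d<n^6$, the O'Nan--Scott theorem and (F2) show that $D\leq\Sym(n)\wr\Sym(j)$ acts on $j$-tuples of $a$-subsets of an $n$-set, with $a$ and $j$ bounded. The group $D_M$ meets the $i$th factor $\Alt(n)$ in a subgroup of index less than $n^{20}$. By (F2), this subgroup has an orbit $\Omega_i$ with $n-|\Omega_i|$ bounded, and it contains $\Alt(\Omega_i)$. The tuples whose $i$th entry lies in $\Omega_i$ for all $i$ form a $D_M$-orbit of length $(1-o(1))d$. This orbit is $M$, since $m>d/2$. Put $f=\sum(n-|\Omega_i|)$. Then $f>0$ and $e/d=(1+o(1))af/n$.

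From a tuple in $M$ we obtain $ja(n-a)$ tuples by exchanging one element of one entry, and $af$ of them lie outside $M$. Lemma~\ref{basic}(v), applied to the quotient design, gives $e/(d-1)=f/(j(n-a))$. Comparing the two expressions gives $aj=1$, and (a) holds.

We may now assume that $q=p$ is the characteristic of the socle. By Proposition~\ref{poly}, $d$, $m$ and $e$ are the values at $p$ of polynomials $d(z)$, $m(z)$ and $e(z)$. The first two have the same degree $j\geq1$, and their real roots lie in $\{0,\pm1\}$. When $j\leq2$, the possibilities for $D$ follow from the O'Nan--Scott theorem, the minimal degrees \cite[Table 4]{GMPS}, and the maximal subgroups of groups with socle $\PSL_2$ or $\PSL_3$ \cite[Chapter 8]{BHR}. For $j=1$, either $D\leq\AGL_1(p)$, or $D$ has socle $\PSL_2(p)$ and degree $p+1$. For $j=2$ they are listed in Table~\ref{tab}. In lines 1--4, the last column holds because $m$ divides $|D|$. In line 5, the intransitive group $D_M$ has order at least $m\gg p^2$, so it lies in a Borel subgroup of $\PGL_2(p)$.

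\begin{table}[ht]
\centering
\caption{\label{tab}The groups $D$ with $d(z)$ quadratic}
\medskip
\begin{tabular}{|c|c|c|c|}
\hline
Line&Socle&$d(z)$&$m(z)$ divides\\
\hline
1&$C_p^2$&$z^2$&$z^3(z-1)^2(z+1)$\\
2&$\PSL_2(p^2)$&$z^2+1$&$z^2(z^4-1)$\\
3&$\PSL_3(p)$&$z^2+z+1$&$z^3(z^2-1)(z^3-1)$\\
4&$\PSL_2(p)^2$&$(z+1)^2$&$z^2(z^2-1)^2$\\
5&$\PSL_2(p)$&$z(z\pm1)/2$&$z(z-1)$\\
\hline
\end{tabular}
\end{table}

Let $j=1$. If $D\leq\AGL_1(p)$, then $m$ divides $p-1$ and exceeds $p/2$, so (b) holds. Otherwise $p/x=(c-1)/(\ell-1)$ and $x<p$, so $x$ divides $\ell-1$. If $e(z)$ were not constant, then $\ell$ and $x$ would be bounded, and so constant on a subsequence. The polynomial $\ell m(z)=(\ell-1)(z+1)+x+1$ would then have a root less than $-1$. Hence (c) holds.

From now on let $j\geq2$. By Lemma~\ref{dp}(ii), $x\ell=o(p^2)$. In particular $x=o(d)$, so $\ell=(1+o(1))d/e$, and $e(z)$ has degree $j$ or $j-1$. When $j=2$, let $g(z)\in\mathbb Z[z]$ be the monic scalar multiple of $m(z)$, and let $g_1$ and $d_1$ be the coefficients of $z$ in $g(z)$ and in the monic scalar multiple of $d(z)$.

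\medskip\noindent\fbox{The case $\deg e=j$}\quad
We may assume that $\ell$ is constant. Then $x$ is given by a polynomial of degree at most $1$, with
\begin{equation}\label{eq:poly}
\ell m(z)=(\ell-1)d(z)+x(z)+1.
\end{equation}
Now $k\asymp p^j$ divides $\la\ell(x+1)(x+\ell)$, and $\la=o(p^2)$. So $x(z)$ has degree $1$, with positive leading coefficient, and $j\leq3$. Let $z_0>z_1>z_2$ be the rational numbers at which $x(z)$ takes the values $0,-1,-\ell$. Since $x$ divides $(\ell-1)(d-1)$, we have $d(z_0)=1$, and then $m(z_0)=1$ by \eqref{eq:poly}.

Suppose that $j=3$. If the polynomials $m(z)$ and $(x(z)+1)(x(z)+\ell)$ had greatest common divisor of degree at most $1$, then $\gcd(k,\ell(x+1)(x+\ell))=O(p)$, and so $\la\gg p^2$. Hence $m(z_1)=m(z_2)=0$, and $z_1,z_2\in\{0,\pm1\}$. By \eqref{eq:poly}, $d(z_1)=0$ and $d(z_2)=1$. As $d(z_2)>0$, the cubic $d(z)$ has exactly two roots greater than $z_2$, counted with multiplicity, and one root less than $z_2$. This forces $z_2=0$ and $d(z)=(z-1)^2(z+1)$. But then $d(z)-1=z(z^2-z-1)$ has no rational root $z_0>0$, a contradiction.

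Thus $j=2$, and \eqref{eq:poly} gives $g_1>d_1$. This excludes lines 3, 4 and 5 of Table~\ref{tab}. In lines 1 and 2 we have $m(z)=(1-1/\ell)g(z)$, so $g(z_0)=\ell/(\ell-1)$. In line 2 this is impossible, as $z_0=0$ and $|g(0)|\leq1$. In line 1 we have $g(z)=z(z+1)$ and $z_0=\pm1$, so $\ell=2$ and $m=p(p+1)/2$.

In this last case, the image of $D_M$ in $\GL_2(p)$ has order divisible by $(p+1)/2$, so it is irreducible. Since $D_M$ is intransitive, it contains no nontrivial translation. Its image therefore has order divisible by $p$, and so contains $\SL_2(p)$. The element of $D_M$ with linear part $-1$ is central and has a unique fixed point. So $D_M$ fixes this point and is transitive on the others. This gives $m=p^2-1$, a contradiction.

\medskip\noindent\fbox{The case $\deg e=j-1$}\quad
Here $\ell\asymp p$, so $x=o(p)$. Write $d(z)-1=Q(z)e(z)+Q_0(z)$ with $\deg Q_0<\deg e$. Then $\ell-Q(p)=(Q_0(p)-x)/e$ tends to $0$ and has bounded denominator, so it vanishes. Thus $x=Q_0(p)$, and $x$ is constant. Now $k\asymp p^{j+1}$ divides $\la\ell(x+1)(x+\ell)=o(p^4)$, so $j=2$.

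The polynomials $d(z)$ and $m(z)$ have the same leading coefficient, and $g_1<d_1$. If $z_*$ is the root of $e(z)$, then $d(z_*)=x+1\geq2$. Table~\ref{tab} allows only the following, where the values $d(z_*)$ are listed in the same order as the polynomials $g(z)$.
\[
\begin{array}{c|l|l}
\text{Line}&g(z)&d(z_*)\\ \hline
1&z(z-1),\ (z-1)^2&0,\ 1/4\\
2&z(z-1)&2\\
3&z^2,\ z(z-1),\ (z-1)^2,\ z^2-1&1,\ 3/4,\ 1,\ 3\\
4&z^2,\ z(z+1),\ z^2-1,\ z(z-1),\ (z-1)^2&1/4,\ 0,\ 0,\ 4/9,\ 1\\
5&z(z-1)&0
\end{array}
\]
Only two entries have $d(z_*)\geq2$. In both of them $\ell=p-1$, and the equation $xc=\ell(m-1)$ gives (d) and (e).
\end{proof}

\begin{lemma}\label{node}
Cases {\rm(d)} and {\rm(e)} of Proposition~\ref{five} do not occur.
\end{lemma}

\begin{proof}
In these cases $R=\rho$ equals $p^2$ or $p(p+1)/2$. In particular $c\equiv1\pmod p$. If $L$ were imprimitive, there would be a nontrivial invariant partition whose part size $c_1$ properly divides $c$. By Lemma~\ref{basic}(iii), both $c_1$ and $c/c_1$ would be $1$ modulo $R$, giving $c>R^2$. So $L$ is primitive.

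The polynomial expressing $c$ has a nonzero root that is not a root of unity. Hence, for large $p$, the integer $c$ divides neither $|D|$ nor the order of any quasisimple cover of the socle $S$ of $D$. As $c$ divides $|G|$, we have $K\neq1$. Also $\PSL_2(p)$ is a section of $S$. So Proposition~\ref{lift} applies, and its conclusion (ii) must hold.

By Lemma~\ref{gridnum}, a block $B$ meets each orbit of $A\cong S$ in at most $x+1\leq3$ points. So the $A_B$-orbits on $B$, and hence on $M(B)$, have length at most $3$. The set $M(B)$ contains more than half of the points of a projective line or plane, so it contains four points whose pointwise stabiliser in $S$ is trivial. Thus $|A_B|\leq3^4$, and $b\geq|S|/81\gg p^6$. Now \eqref{eq:lower} gives $\la\gg p^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{top}]
Suppose that the theorem is false. Then there is a sequence of pairs $(\DD,G)$ with $\la=o(q_0^2)$, where $q_0$ is the least value of $q(G^\CC)$ over all maximal partitions $\CC$. Choose a maximal partition $\CC$ in each term. On a subsequence, one of (a), (b), (c) of Proposition~\ref{five} holds.

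Let $\CC_0$ be a coarsest $G$-invariant partition that properly refines $\CC$. Let $\DD_0$ be the quotient design on $\CC_0$, or $\DD$ itself if $\CC_0$ consists of singletons. Then $\CC$ gives an invariant partition for $\DD_0$, with the same $D$, $d$ and $m$, and $\DD_0$ has at most $b<d^{20}$ blocks. For the moment let $c,\ell,x,R,K,L$ refer to $\DD_0$, so that $L$ is primitive. We check in each case that Proposition~\ref{lift} applies to $\DD_0$, and that its conclusion (i) is impossible.

\emph{Case} (a). Since $c<d^2$, some prime $p$ with $d/4<p\leq d$ does not divide $c$, and $\Alt(d)$ contains $C_p\rtimes C_{(p-1)/2}$. Suppose that $K=1$. Then $L$ is a primitive quotient of $\Alt(d-1)$ or $\Sym(d-1)$, of degree $c$ with $3\leq c<d^2$. By (F2), $c=d-1$ or $c=\binom{d-1}2$. As $R$ divides $c-1$ and $d-1$, we must have $c=\binom{d-1}2$ and $R=2$. But then $\ell=(c+1)/2>d$, contrary to Lemma~\ref{basic}(ii). So $K\neq1$. The group $A_\Delta$ is a central extension of $\Alt(d-1)$ by a group of order at most $2$, so it has no quotient of order $c$.

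\emph{Case} (b). Here $xc=\ell(p-2)$ and $\ell<p$, so $p$ does not divide $c$. If $K=1$, then $L$ is cyclic, so the stabiliser of a point of $\Delta$ fixes a second point. This contradicts Lemma~\ref{basic}(v). So $K\neq1$. Also $A_\Delta=1$.

\emph{Case} (c). Here $R=p$, so $c\equiv1\pmod p$, and $c$ does not divide $p(p-1)$. As $|D_\Delta|$ divides $p(p-1)$, we have $K\neq1$. As $|A_\Delta|$ also divides $p(p-1)$, conclusion (i) is impossible.

So $\DD_0$ has an invariant grid. By Lemma~\ref{gridnum} and \eqref{eq:quot}, it is not a quotient design, and hence $\DD_0=\DD$. Let $\CC'$ be the partition into $A$-orbits. Since $G=AG_\Delta$, the group induced on $\CC'$ is permutationally isomorphic to $L$, so $\CC'$ is maximal too. By Proposition~\ref{five} and Lemma~\ref{node}, applied to $\CC'$, the parameter $e'$ is bounded on a further subsequence. Then $\rho$ is bounded by Lemma~\ref{gridnum}, and \eqref{eq:lower} gives $\la\gg v=dd'\geq q_0^2$. This contradiction completes the proof.
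\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

In this section $Y$ is large, and all estimates are uniform in the other variables. For a simple group $T$, possibly cyclic, let $\pi_Y(T)$ be the set of primes that divide the index of some subgroup of $T$ of index at most $Y$. For a finite group $H$, let $\pi_Y(H)$ be the union of the sets $\pi_Y(T)$ over the composition factors $T$ of $H$. If $H_1\leq H$ and $N\trianglelefteq H$, then $|H:H_1|=|H:H_1N|\,|N:N\cap H_1|$. Hence, by induction,
\begin{equation}\label{eq:index}
\text{if $|H:H_1|\leq Y$, then every prime dividing $|H:H_1|$ lies in $\pi_Y(H)$.}
\end{equation}

\begin{lemma}\label{simple}
For every finite simple group $T$, we have $|\pi_Y(T)|=O(\log Y)$.
\end{lemma}

\begin{proof}
We may assume that $T$ has a proper subgroup of index at most $Y$. The result is clear if $|T|\leq Y^{O(1)}$. By (F1), this leaves the alternating and classical groups.

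Let $T=\Alt(n)$. We may assume that $n\geq6\log_2Y$. The least $i$ with $\binom ni>Y$ then satisfies $i\leq\log_2Y+1\leq n/3$. By (F2), every index at most $Y$ divides $(i-1)!\binom n{i-1}$, and this number has $O(\log Y)$ distinct prime divisors.

Let $T$ be classical of dimension $n$ over $\F_s$, where for unitary groups $\F_s$ is the fixed field. Write $Y=s^{ny}$. By (F1), $y$ is bounded away from $0$. Fix a small absolute constant $\varepsilon>0$. If $y\geq\varepsilon n$, then $|T|\leq Y^{1/\varepsilon}$. So assume that $y<\varepsilon n$, which makes $n$ large. We divide the classical groups over $\F_s$ into three families: linear, unitary, and symplectic or orthogonal.

Let $|T:H|\leq Y$. Starting from $(T_0,H_0)=(T,H)$, we construct simple groups $T_i$ in the family of $T$, of dimension $n_i\geq n/2$, and subgroups $H_i\leq T_i$ of index at most $Y$ and of order dividing $|H|$. If $H_i\neq T_i$, choose a maximal subgroup $M_i\geq H_i$. We have $|T_i|>Y^5$. By \cite{Bur}, a primitive non-subspace action of a classical group has a base of size at most $5$. So $M_i$ is the stabiliser of a totally singular, nondegenerate or nonsingular subspace of dimension $a_i\leq n_i/2$, or an orthogonal subgroup of a symplectic group in characteristic $2$, in which case we put $a_i=1$.

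The structure and orders of these subgroups are given in \cite[Sections 4.1 and 4.8]{KL}. In each case $|T_i:M_i|\geq s^{a_in_i/5}\geq s^{a_in/10}$, so $a_i\leq10y$, and $M_i$ has a composition factor $T_{i+1}$ in the same family, of dimension at least $n_i-2a_i$. Let $H_{i+1}$ be the subgroup of this section induced by $H_i$. Then $|T_{i+1}:H_{i+1}|\leq|M_i:H_i|$. At every stage we therefore have $\prod|T_i:M_i|\leq Y$, and so $\sum a_i\leq10y$. Thus the dimension never falls below $n-20y>n/2$, and the process ends with $H_t=T_t$ for some $t$.

So $|H|$ is divisible by the order of a simple group of dimension at least $n-20y$ in the family of $T$. By the order formulae, every prime dividing $|T:H|$ divides
\[
s(s^2-1)\prod_{n-20y-2<i\leq n}(s^{2i}-1).
\]
This integer does not depend on $H$, and it is at most $Y^{O(1)}$.
\end{proof}

\begin{lemma}\label{primitive}
For each $n\leq Y$ there is a set $\mathcal S(n)$ of at most $(\log Y)^{O(1)}$ nonabelian simple groups with the following property. For every primitive group $H$ of degree $n$ there is a subset $\mathcal T\subseteq\mathcal S(n)$, of size $O(\log\log Y)$, such that each prime in $\pi_Y(H)$ is $O(\log Y)$, or divides $n(n-1)$, or lies in $\pi_Y(T)$ for some $T\in\mathcal T$.
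\end{lemma}

\begin{proof}
Let $C$ be a large absolute constant. Among the nonabelian simple groups with a proper subgroup of index at most $n$, let $\mathcal S(n)$ consist of
\begin{itemize}
\item the sporadic groups;
\item the groups $\Alt(a)$ with $a\leq C\log Y$, or with $n=\binom ai^j$ for some $i,j\geq1$;
\item the groups of Lie type whose characteristic divides $n(n-1)$ or is at most $C\log Y$.
\end{itemize}
In the second item we may take $i,j\leq\log_2n$, and these determine $a$. Together with (F1), this gives the bound on $|\mathcal S(n)|$.

Suppose that $H$ has nonabelian socle $T^j$. Then $j=O(\log Y)$, and $H/T^j$ embeds in $\Out(T)\wr\Sym(j)$. So it suffices to show that $T\in\mathcal S(n)$. By the O'Nan--Scott theorem, either $|T|$ divides $n$, in which case this is clear, or $n=n_0^j$, where $n_0$ is the degree of a primitive almost simple group with socle $T$. For alternating $T$ we apply (F2). Let $T$ be of Lie type in a characteristic $p$ not dividing $n_0$. A point stabiliser in $T$ then contains a Sylow $p$-subgroup, so it is parabolic, by Tits' lemma and the Borel--Tits theorem \cite[Sections 2.6 and 3.1]{GLS}. Hence $n_0\equiv1\pmod p$, as required.

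Now let $n=p^a$ and $H=C_p^a\rtimes H_0$, with $H_0\leq\GL_a(p)$ irreducible. Let $F$ be the Fitting subgroup of $H_0$, let $E$ be the product of its components, and let $\mathcal T$ be the set of isomorphism types of simple quotients of these components. An absolutely irreducible $E$-module is a tensor product of modules for the components, so there are at most $a$ components. By Clifford's theorem, every absolutely irreducible constituent of the natural module for $E$ involves a component of each type. Hence $2^{|\mathcal T|}\leq a\leq\log_2Y$. Each $T\in\mathcal T$ has a proper subgroup of index at most $n$, and a nontrivial projective representation of degree at most $a$ in characteristic $p$. By \cite[Proposition 5.3.7 and Theorem 5.3.9]{KL}, an alternating $T$ has degree $O(a)$, and a group $T$ of Lie type has characteristic $p$ or $O(a)$. So $\mathcal T\subseteq\mathcal S(n)$.

Let $s\neq p$ be a prime greater than $C\log Y$, and let $g\in H_0$ be an $s$-element. Since $O_p(H_0)=1$, the group $F\langle g\rangle$ is a soluble $p'$-group of degree $a<s-1$. By It\^o's theorem \cite{Ito}, its Sylow $s$-subgroup is normal and abelian, so $g$ centralises $F$. Also $g$ normalises each component, and induces an inner automorphism on it by (F1). Since $FE$ contains its centraliser in $H_0$, it follows that $g\in FE$. So $s$ does not divide $|H_0:FE|$.

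Finally, if $s$ divides $|F|$, then $O_s(H_0)$ is a nontrivial abelian normal subgroup. Its irreducible constituents over $\F_p$ have a common dimension $i$ dividing $a$, so $s$ divides $p^i-1$, and hence $n-1$. We have now accounted for all composition factors of $H$.
\end{proof}

For $n_1,\dots,n_h\leq Y$, let $I(n_1,\dots,n_h)$ be the set of positive integers $u\leq Y$ for which there are primitive groups $H_i$ of degree $n_i$ such that all primes dividing $u$ lie in $\bigcup_i\pi_Y(H_i)$.

\begin{lemma}\label{count}
\begin{enumerate}[\rm(i)]
\item If $\pi$ is a set of at most $(\log Y)^{1+o(1)}$ primes, then at most $Y^{o(1)}$ positive integers $u\leq Y$ have all their prime divisors in $\pi$.
\item If $h=O(\log\log Y)$, then $|I(n_1,\dots,n_h)|\leq Y^{o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) we use Rankin's method. For each fixed $\sigma\in(0,1)$, the number in question is at most
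\[
Y^\sigma\prod_{s\in\pi}(1-s^{-\sigma})^{-1}\leq Y^\sigma\exp\bigl(O_\sigma(|\pi|^{1-\sigma})\bigr)=Y^{\sigma+o(1)}.
\]
For (ii), there are at most $\exp(O((\log\log Y)^3))$ choices for the $h$ sets $\mathcal T$ of Lemma~\ref{primitive}. By Lemma~\ref{simple}, each choice confines the primes to a set of size $O(\log Y(\log\log Y)^2)$. Now apply (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $Y=8X^{10}$. Let $G$ be flag-transitive and point-imprimitive on a design with $\la\leq X$. Then $bk=vr\leq Y$ by Lemma~\ref{basic}(iv). Choose $\CC$ as in Theorem~\ref{top}. We count the possible parameters in three steps, using the fact that an integer $u$ has $O_\varepsilon(u^\varepsilon)$ divisors.

\emph{Step 1: there are at most $X^{1/2+o(1)}$ values of $d$.}
Let $T^j$ be the socle of $D$. There are $O(X^{1/2})$ values of $q(D)$, and by (F1) each allows at most $(\log Y)^{O(1)}$ groups $T$. The integer $d$ is the index of a subgroup of $T^j$, so its prime divisors lie in $\pi_Y(T)$ by \eqref{eq:index}. By Lemmas~\ref{simple} and~\ref{count}(i), each $T$ allows at most $X^{o(1)}$ values of $d$.

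\emph{Step 2: given $d$, there are at most $X^{o(1)}$ pairs $(v,k)$.}
For $\Delta\in M$, the integer $m$ divides $|D:D_M\cap D_\Delta|$, which is at most $bm\leq Y$. So $m\in I(d)$, and there are at most $X^{o(1)}$ values of $m$. By Lemma~\ref{basic}(iii), $x$ divides $(d-1)(m-1)$, so there are then at most $X^{o(1)}$ values of $x$. By Lemma~\ref{basic}(i), the triple $(d,m,x)$ determines $\ell$ and $c$, and hence $v$ and $k$.

\emph{Step 3: given $(v,k)$, there are at most $X^{o(1)}$ values of $\la$.}
Take an unrefinable chain of $G$-invariant partitions, with part sizes $1=c_0<c_1<\dots<c_h=v$, and put $n_i=c_i/c_{i-1}$. For $i\geq2$, consider the induced design on a part of size $c_i$, or $\DD$ itself if $i=h$. Its block size $1+(c_i-1)/\rho$ exceeds $2$, and it has an invariant partition into $n_i$ parts of size $c_{i-1}$. Lemma~\ref{basic}(ii) gives $c_{i-1}<n_i^2$, that is, $c_{i-1}<c_i^{2/3}$. Hence $h=O(\log\log Y)$. Since $c_{i-1}$ divides $c_i$, for each $h$ and each $\varepsilon>0$ there are at most $O_\varepsilon(1)^hv^{3\varepsilon}$ sequences $(c_i)$. So there are at most $X^{o(1)}$ sequences in all.

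Let $H_i$ be the primitive group of degree $n_i$ induced by the stabiliser of a part of size $c_i$ on the parts of size $c_{i-1}$ inside it. The kernels of $G$ on the partitions in the chain form a normal series, whose $i$th factor is a subdirect product of normal subgroups of copies of $H_i$. So every composition factor of $G$ is a composition factor of some $H_i$. As $vr$ is the index of a flag stabiliser in $G$, it lies in $I(n_1,\dots,n_h)$ by \eqref{eq:index}. By Lemma~\ref{count}(ii), there are at most $X^{o(1)}$ values of $r$, and $\la=r(k-1)/(v-1)$.

Multiplying the three bounds proves the theorem.
\end{proof}

\end{document}
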